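\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A Short Proof that Dominated Minimal Separators are Tame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph class is \emph{tame} if its members have polynomially many minimal separators. Gartland and Lokshtanov proved a quasi-polynomial bound for graphs with no $k$-creature and no $k$-skinny-ladder induced minor. Gajarsk\'y et al.\ later added an induction to their lemmas and showed that these graphs form a tame class.

We give a short, self-contained proof of the polynomial bound: for $k\ge 2$, such a graph on $n$ vertices has at most $n^{(2k)^{2k-1}}$ minimal separators. The proof constructs a creature only once and counts separators by a greedy scan along an induced path. It needs no branching algorithm, no induction on subgraphs, and no VC-dimension.
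\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G$ is a \emph{minimal separator} if, for some vertices $u$ and $v$, it is inclusion-minimal among the sets whose deletion leaves $u$ and $v$ in different components. Treewidth, minimum fill-in, maximum independent set and many other problems can be solved in time polynomial in the size of $G$ and its number of minimal separators~\cite{BT,FTV}, so it is useful to know when this number is small. Following Milani\v{c} and Piva\v{c}~\cite{MP}, a class is \emph{tame} if its $n$-vertex members have $n^{O(1)}$ minimal separators. It is \emph{strongly quasi-tame}~\cite{GL} if they have $n^{O(\log n)}$.

Abrishami et al.~\cite{ACDTTV} identified a basic obstruction. Call a vertex set \emph{connected} if it is non-empty and induces a connected subgraph, and call two sets \emph{anti-complete} if they are disjoint and no edge joins them. A \emph{$k$-creature} is a tuple $(A,B,X,Y)$ of pairwise disjoint vertex sets, with $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, such that
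\begin{enumerate}\setlength\itemsep{0pt}
\item $A$ and $B$ are connected;
\item $A$ is anti-complete to $B\cup Y$, and $B$ is anti-complete to $A\cup X$;
\item each $x_i$ has a neighbor in $A$, and each $y_i$ has a neighbor in $B$;
\item $x_i$ is adjacent to $y_j$ exactly when $i=j$.
\end{enumerate}
Edges inside $X$ and inside $Y$ are unrestricted. A $k$-creature forces $2^k$ minimal separators, and Abrishami et al.\ conjectured that $k$-creature-free graphs are tame.

Gartland and Lokshtanov~\cite{GL} refuted this conjecture, but showed that it comes close to holding once a second structure is excluded. The \emph{$k$-skinny-ladder} is formed from two disjoint paths $p_1\dots p_k$ and $q_1\dots q_k$ by adding, for each $i$, a new vertex adjacent to just $p_i$ and $q_i$. The main theorem of~\cite{GL} says that $k$-creature-free graphs with no $k$-skinny-ladder as an induced minor are strongly quasi-tame. Gajarsk\'y, Jaffke, Lima, Novotn\'a, Pilipczuk, Rz\k{a}\.zewski and Souza~\cite{GJ} improved the bound to a polynomial of degree $O(k^3(8k^2)^{k+2})$. We reprove this stronger statement from first principles, with a somewhat smaller degree.

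\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $G$ be a $k$-creature-free graph on $n$ vertices with no $k$-skinny-ladder as an induced minor. Then $G$ has at most $n^{(2k)^{2k-1}}$ minimal separators.
\end{theorem}

Excluding the two structures for $k=1$ also excludes them for $k=2$. Thus the class is tame, and in particular strongly quasi-tame, for every $k$. Gartland and Lokshtanov also phrase their result in terms of domination, and we obtain that form on the way.

\begin{theorem}\label{thm:dom}
Let $k\ge2$ and $r\ge1$, and let $G$ be a $k$-creature-free graph on $n$ vertices. Suppose that in every induced subgraph $H$ of $G$, every minimal separator is dominated by at most $r$ vertices of $H$. Then $G$ has at most $n^{3k^3r}$ minimal separators.
\end{theorem}

The proof in~\cite{GL} has three parts. First, the Sauer--Shelah lemma bounds the number of ways in which minimal separators avoiding a vertex can meet its neighborhood. Second, a sequence of eight lemmas shows that every minimal separator is dominated by few vertices. Third, a branching algorithm lists the separators. The proof in~\cite{GJ}, which is the closest to ours, keeps the first part and five of the eight lemmas. It replaces the branching by an induction on the size of a largest independent subset of the separator in which no two vertices have a common neighbor outside the separator. Each step splits the separator into five parts, constructs three further creatures, and passes to a new separator in a smaller graph.

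Our simplification is to pass to induced paths \emph{before} counting. A minimal separator is a union of fewer than $k^2$ sets $N(P)\cap N(Q)$, where $P$ and $Q$ are anti-complete induced paths, so common neighbors only have to be controlled on $P$ and $Q$. Let $v$ be a vertex of this set, and let $D$ be the part of $Q$ before the first neighbor of $v$. Since $Q$ is induced, $D$ is anti-complete to all but one of the neighbors of $v$ on \emph{both} paths. One counting lemma, applied to the connected set $N[v]\setminus N(D)$, therefore treats the two sides at once. This observation (Lemma~\ref{lem:greedy}) replaces the induction of~\cite{GJ} and its three creatures.

Several ingredients come from earlier work. Removing the vertices close to an extremal vertex of the separator is an idea of~\cite[Lemma~12]{GL}. Using such removals to count, with the chosen vertex moved to one side of the separator, is the idea of~\cite{GJ}, and our parameter $\rho$ is a variant of their parameter $\zeta$. The remaining lemmas are streamlined forms of lemmas of~\cite{GL}. We name the source of each where it appears, and prove all of them in full.

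\section{Preliminaries}

Graphs are finite and simple. Throughout, $k\ge2$ is an integer and $G$ is a graph with $n\ge1$ vertices. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. We write $N(v)$ and $N[v]$ when $X=\{v\}$. A set $X$ \emph{dominates} the subsets of $N[X]$. Paths are non-empty, and we identify paths and components with their vertex sets. An \emph{induced minor} is obtained by deleting vertices and contracting edges.

If $S$ is a minimal separator for $u$ and $v$, then the components $A\ni u$ and $B\ni v$ of $G-S$ satisfy $N(A)=N(B)=S$, since a vertex of $S$ with no neighbor in one of them could be dropped from $S$. We call $A$ and $B$ \emph{full components} of $S$.

\begin{definition}
A \emph{trace} of a connected set $C$ is a set $N(C)\cap N(D)$, where $D$ is either empty or a connected set anti-complete to $C$.
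\end{definition}

\begin{definition}
A \emph{rung set for $t$ paths} is an independent set $I$ for which there are pairwise anti-complete induced paths $P_1,\dots,P_t$ such that, for each $i$, we have $I\subseteq N(P_i)$ and no vertex of $P_i$ has two neighbors in $I$. We write $\rho(G)$ for the largest size of a rung set for two paths, or $0$ if there is none.
\end{definition}

\section{$k$-Creature-Free Graphs}\label{sec:count}

In this section $G$ is $k$-creature-free, and we bound its number of minimal separators in terms of $\rho(G)$. Lemma~\ref{lem:private} is the only place where a creature is built. Lemmas~\ref{lem:paths} and~\ref{lem:traces} apply it to cover a separator by few paths and to count traces. Lemma~\ref{lem:greedy} is the main step, and Lemma~\ref{lem:count} gives the bound. The section ends with the proof of Theorem~\ref{thm:dom}.

We start by isolating the construction used in the proof of~\cite[Lemma~7]{GL}.

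\begin{lemma}\label{lem:private}
Let $C$ be connected, and let $D_1,\dots,D_m$ be connected sets that are anti-complete to $C$ and contain a common vertex $d$. Suppose that $x_1,\dots,x_m\in N(C)$ satisfy $x_i\in N(D_j)$ exactly when $i=j$. Then $m<k$.
\end{lemma}

\begin{proof}
Otherwise we may assume $m=k$. Let $R_i$ be a shortest path in $D_i$ from $d$ to a neighbor of $x_i$, and let $y_i$ be that neighbor. As $k\ge2$, the vertex $d$ lies in some $D_j$ with $j\ne i$. So $d$ is not adjacent to $x_i$, and $y_i\neq d$.

Put $X=\{x_1,\dots,x_k\}$, $Y=\{y_1,\dots,y_k\}$ and $B=\bigcup_i (R_i\setminus\{y_i\})$. The set $B$ is connected, and each $y_i$ has a neighbor in it. The set $B\cup Y$ is anti-complete to $C$, and hence disjoint from $X$. Each $x_i$ has no neighbor in $R_i\setminus\{y_i\}$ and none in $R_j$ for $j\ne i$. Therefore $B$ is anti-complete to $X$, so $B\cap Y=\emptyset$, and $x_i$ is adjacent to $y_j$ exactly when $i=j$. Thus $(C,B,X,Y)$ is a $k$-creature, a contradiction.
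\end{proof}

The first consequence is~\cite[Lemma~9]{GL}.

\begin{lemma}\label{lem:paths}
Let $A$ and $B$ be anti-complete connected sets. There are fewer than $k$ induced paths in $A$ whose neighborhoods together cover $N(A)\cap N(B)$.
\end{lemma}

\begin{proof}
Fix $d\in A$. Every vertex of $A$ lies on an induced path in $A$ that starts at $d$, so the neighborhoods of these paths cover $N(A)\cap N(B)$. Take a minimal subfamily $D_1,\dots,D_m$ with this property. By minimality, for each $i$ some $x_i\in N(A)\cap N(B)$ is covered by $N(D_i)$ alone. Lemma~\ref{lem:private} with $C=B$ gives $m<k$.
\end{proof}

The second consequence is a version of~\cite[Lemma~7 and Corollary~1]{GL} for an arbitrary connected set. In place of the Sauer--Shelah lemma we use a minimal generating set, a standard device for closure systems (see~\cite{AC}).

\begin{lemma}\label{lem:traces}
Every connected set $C$ has at most $n^k$ traces.
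\end{lemma}

\begin{proof}
Let $T=N(C)\cap N(D)$ be a non-empty trace, and fix $d\in D$. For every $X\subseteq N(C)\setminus T$, the set $D$ is anti-complete to $C\cup X$. Hence $D$ is contained in a component $D_X$ of $G-N[C\cup X]$, and
\[
T\subseteq N(C)\cap N(D_X).
\]
Equality holds for $X=N(C)\setminus T$, because $D_X$ is anti-complete to $X$. Choose an inclusion-minimal $X$ for which equality holds.

Let $x\in X$. The set $D_{X\setminus\{x\}}$ contains $d$ and is anti-complete to $C\cup (X\setminus\{x\})$. It contains a neighbor of $x$, since otherwise it would equal $D_X$, contrary to the minimality of $X$. Lemma~\ref{lem:private}, applied to the sets $D_{X\setminus\{x\}}$ for $x\in X$, gives $|X|<k$.

The pair $(d,X)$ determines $D_X$, and so it determines $T$. Both $d$ and $X$ are taken from outside $C$, so there are at most $n-1$ choices for $d$ and at most $n^{k-1}$ for $X$. Including the empty trace, the total is at most $(n-1)n^{k-1}+1\le n^k$.
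\end{proof}

We now define the sets with which separators will be covered. Choose vertices $v$ and $q$, a trace $T$ of $\{v\}$, a trace $T'$ of the connected set $N[v]\setminus T$, and a trace $T''$ of $\{q\}$. Every set $T'\cup T''$ obtained in this way is called a \emph{piece}. The empty set is a piece, and by Lemma~\ref{lem:traces} there are at most $n^{3k+2}$ pieces.

\begin{lemma}\label{lem:greedy}
Let $A$ and $B$ be anti-complete connected sets, and let $P\subseteq A$ and $Q\subseteq B$ be induced paths. Then $W=N(P)\cap N(Q)$ is covered by at most $\rho(G)$ pieces, all disjoint from $A$.
\end{lemma}

\begin{proof}
Note that $W\subseteq N(A)$. Order $Q$ from one end to the other. For $v\in W$, let $q_v$ be the first neighbor of $v$ on $Q$, let $D_v$ be the possibly empty part of $Q$ before $q_v$, and put
\[
C_v=N[v]\setminus N(D_v),\qquad
Z_v=\bigl(N(C_v)\cap N(D_v)\bigr)\cup\bigl(N(q_v)\cap N(A)\bigr).
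\]
Since $\{v\}$ is anti-complete to $D_v$, the set $T=N(v)\cap N(D_v)$ is a trace of $\{v\}$, and $C_v=N[v]\setminus T$ is anti-complete to $D_v$. Also, $\{q_v\}$ is anti-complete to $A$. Hence $Z_v$ is a piece. It contains $v$, and it is disjoint from $A$ because $Z_v\subseteq N(D_v)\cup N(A)$. We claim the following.
\begin{quote}
$(*)$ If $w\in W\setminus Z_v$ and $q_w$ does not come after $q_v$, then $v$ and $w$ are non-adjacent and have no common neighbor in $P\cup Q$.
\end{quote}
Indeed, $w\in N(A)\setminus Z_v$, so $w$ is not adjacent to $q_v$. Hence $q_w\in D_v$, so $w\in N(D_v)$ and $w\notin C_v$. As $w\notin Z_v$, it follows that $w$ has no neighbor in $C_v$. But $C_v$ contains $v$. It contains all neighbors of $v$ on $P$, because $P$ is anti-complete to $D_v$. It also contains all neighbors of $v$ on $Q$ other than $q_v$, because these come after $q_v$ and $Q$ is induced. This proves $(*)$.

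Now cover $W$ greedily. While some vertex of $W$ is uncovered, select an uncovered $v$ with $q_v$ as late as possible, and add $Z_v$ to the cover. If $w$ is selected after $v$, then $(*)$ applies to $v$ and $w$. The selected vertices therefore form a rung set for $P$ and $Q$, so there are at most $\rho(G)$ of them.
\end{proof}

The pieces may contain vertices outside the separator. This does no harm, as they avoid one of its full components.

\begin{lemma}\label{lem:count}
If $r\ge1$ is an integer and $\rho(G)\le r$, then $G$ has at most $n^{3k^3r}$ minimal separators.
\end{lemma}

\begin{proof}
Let $S$ be a minimal separator with full components $A$ and $B$. Applying Lemma~\ref{lem:paths} on each side, we cover $S$ by at most $(k-1)^2$ sets $N(P)\cap N(Q)$, where $P\subseteq A$ and $Q\subseteq B$ are induced paths. By Lemma~\ref{lem:greedy}, some union $Z$ of $(k-1)^2r$ pieces, possibly with empty ones among them, contains $S=N(A)$ and is disjoint from $A$. Then $A$ is a component of $G-Z$. Thus the pieces and one vertex of $A$ determine $A$, and with it $S$. The number of choices is at most $n^{(3k+2)(k-1)^2r+1}\le n^{3k^3r}$.
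\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $I$ be a non-empty rung set for two paths $P$ and $Q$, and let $H$ be the subgraph induced by $P\cup I\cup Q$. Then $I$ is a minimal separator of $H$, and each vertex of $H$ dominates at most one vertex of $I$. Hence $|I|\le r$. So $\rho(G)\le r$, and Lemma~\ref{lem:count} applies.
\end{proof}

\section{$k$-Skinny-Ladder Induced Minor Free Graphs}\label{sec:ladder}

To prove Theorem~\ref{thm:main} it remains to bound $\rho(G)$. We use the path-splitting strategy of~\cite[Lemmas~13--15]{GL}. Lemma~\ref{lem:split} gains one path at the cost of a constant factor in the number of rungs, and Lemma~\ref{lem:theta} shows that we cannot reach $k$ paths. The labels in the first proof are borrowed from Seidenberg's proof~\cite{Sei} of the Erd\H{o}s--Szekeres theorem.

\begin{lemma}\label{lem:split}
Suppose that $G$ has no $k$-skinny-ladder as an induced minor, and let $t\ge2$ and $m\ge1$. If $G$ has a rung set $I$ of size $4k^2m$ for $t$ paths, then it has a rung set of size $m$ for $t+1$ paths.
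\end{lemma}

\begin{proof}
Let $P$ and $Q$ be two of the paths, each ordered from one end to the other. The \emph{span} of $x\in I$ on one of them is the subpath from the first to the last neighbor of $x$. Write $x\prec y$ if, on both $P$ and $Q$, the span of $x$ ends strictly before the span of $y$ begins. Define $\prec'$ in the same way with the order of $Q$ reversed.

Neither of these partial orders has a chain of $k$ elements. Given such a chain, we could divide each of $P$ and $Q$ into $k$ consecutive subpaths, each containing the span of one element of the chain. Contracting these subpaths, and deleting all vertices outside $P$, $Q$ and the chain, would give a $k$-skinny-ladder.

Label each $x\in I$ with the sizes of a longest $\prec$-chain and a longest $\prec'$-chain ending at $x$. There are at most $(k-1)^2$ labels, so some set $J\subseteq I$ with $|J|\ge 4m+1$ has a single label. No two vertices of $J$ are comparable in either order, so their spans intersect on $P$ or on $Q$.

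When two spans intersect, one contains the first vertex of the other. Hence each of the $\binom{|J|}{2}$ pairs in $J$ can be written as $\{x,y\}$ and assigned to some $(x,R)$ with $R\in\{P,Q\}$, so that the first neighbor of $x$ on $R$ lies in the span of $y$. Some $(x,R)$ receives at least $\binom{|J|}{2}/(2|J|)\ge m$ pairs. The first neighbor $p$ of $x$ on $R$ then lies in the spans of $m$ vertices of $J\setminus\{x\}$. None of these is adjacent to $p$, since $I$ is a rung set, so each has neighbors on $R$ both before and after $p$. Replacing $R$ by the two components of $R-p$, which are anti-complete, makes these $m$ vertices a rung set for $t+1$ paths.
\end{proof}

\begin{lemma}\label{lem:theta}
A $k$-creature-free graph has no rung set of size two for $k$ paths.
\end{lemma}

\begin{proof}
Suppose that $\{x,y\}$ is a rung set for $P_1,\dots,P_k$. Let $R_i$ be a shortest subpath of $P_i$ containing both a neighbor of $x$ and a neighbor of $y$. One end $x_i$ of $R_i$ is the only neighbor of $x$ on $R_i$. This end is not adjacent to $y$, and the other end is. So the sets $D_i=(R_i\setminus\{x_i\})\cup\{y\}$ are connected, contain $y$, and are anti-complete to $\{x\}$. Moreover, $x_i\in N(D_j)$ exactly when $i=j$. This contradicts Lemma~\ref{lem:private} with $C=\{x\}$.
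\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=2(4k^2)^{k-2}$. If $G$ had a rung set of size $r$ for two paths, then $k-2$ applications of Lemma~\ref{lem:split} would give a rung set of size two for $k$ paths, contrary to Lemma~\ref{lem:theta}. Subsets of rung sets are rung sets, so $\rho(G)<r$. By Lemma~\ref{lem:count}, $G$ has at most $n^{3k^3r}$ minimal separators, and $3k^3r=6k^3(2k)^{2k-4}\le(2k)^{2k-1}$.
\end{proof}

\section{Conclusion}

We have shown that in a $k$-creature-free graph every minimal separator can be recovered from one vertex and at most $(k-1)^2\rho(G)$ sets out of a fixed family of at most $n^{3k+2}$. Either hypothesis of~\cite{GL}, dominated separators or an excluded skinny ladder, bounds $\rho(G)$ and so gives tameness.

The exponent in Theorem~\ref{thm:dom} is polynomial in $k$ and $r$. The exponential dependence on $k$ in Theorem~\ref{thm:main} comes only from iterating Lemma~\ref{lem:split}. We leave open whether the exponent in Theorem~\ref{thm:main} can be made polynomial in $k$.

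\end{document}
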